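\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\spnewtheorem{fact}{Fact}{\bfseries}{\itshape}
\newcommand{\AHLTL}{\textsf{A-HLTL}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Atau}{\mathsf{A}}
\newcommand{\Etau}{\mathsf{E}}
\newcommand{\tick}{\mathit{tick}}
\newcommand{\pre}{\mathit{pre}}
\newcommand{\inp}{\mathit{in}}
\newcommand{\out}{\mathit{out}}
\newcommand{\OD}{\varphi_{\mathsf{OD}}^k}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Deciding Asynchronous Information Flow\\ over Any Number of Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A program that receives data over several asynchronous channels may consume them in a different order in each execution. Its confidentiality is a hyperproperty that needs one alignment of executions per channel. Such properties are undecidable on finite Kripke structures, and bounded model checking for \AHLTL{} decides them only for terminating programs. We show that termination can be replaced by \emph{receptiveness}: whatever the environment sends, every finite execution has a fair continuation. Under this hypothesis we decide a fragment of \AHLTL{} with nested trajectory quantifiers. It contains observational determinism and the correctness of compiler optimizations over any number of channels, with LTL fairness and an arbitrary assumption on each input channel. The problem is PSPACE-complete for symbolic models. For a fixed formula and explicit models it is in P, and counterexamples have polynomial length. We also show that six natural changes to the hypotheses each lead to undecidability.
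\end{abstract}

\section{Introduction}\label{sec:intro}

\subsubsection{Motivation.}
The program in Fig.~\ref{fig:prog} never terminates. Two threads read frames of unbounded length from two public channels and add them to a shared checksum \texttt{s}. A secret \texttt{h} affects the speed of one thread. We would like to verify the following form of observational determinism:
\begin{quote}\em
Two fair executions that are offered the same stream on every public input channel print the same stream.
\end{quote}
The program satisfies this policy. It no longer does if the update in \texttt{T1} becomes \texttt{s \&= v}, because the output then depends on the interleaving.

\begin{figure}[t]
\begin{verbatim}
T1: loop { while ((v = recv(in1)) != END) { s ^= v };
           barrier }
T2: loop { while ((u = recv(in2)) != END) { if (h) sleep();
                                            s ^= u };
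           barrier }
whenever both threads reach the barrier: print(s)
\end{verbatim}
\caption{A reactive program with two input channels. Updates of \texttt{s} are atomic.}
\label{fig:prog}
\end{figure}

One execution may read a whole frame from \texttt{in1} before it touches \texttt{in2}, while another does the opposite. No single alignment of these executions matches both channels. Hsu, Bonakdarpour, Finkbeiner and S\'anchez~\cite{hbfs23} added nested \emph{trajectory} quantifiers to the logic \AHLTL~\cite{bcbfs21} so that a formula can use several alignments. For programs that keep reading all of their $k$ input channels, the policy reads
\[
\OD=\forall\pi.\forall\pi'.\Atau\tau_1\ldots\Atau\tau_k.\Etau\tau'.\
\Big(\bigwedge_{c=1}^{k}\Box(c_{\pi,\tau_c}=c_{\pi',\tau_c})\Big)\rightarrow\Box(o_{\pi,\tau'}=o_{\pi',\tau'}),
\]
where $o$ is the output channel. Their algorithm is a decision procedure for \emph{acyclic} Kripke structures, so it does not apply to Fig.~\ref{fig:prog}. The obstacle is real. For $k=2$ the premise alone can encode Post's correspondence problem, and a product of two executions would have to store an unbounded amount of data that one has read and the other has not.

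\subsubsection{Contributions.}
We show that policies of this kind are decidable for non-terminating programs, for every $k$, provided that the program is \emph{receptive}. This means that on every input, every finite execution has a fair continuation. The condition holds for all programs built from threads and blocking reads under weak or strong fairness (Proposition~\ref{prop:threads}). It does not limit how far two executions drift apart, how often they overtake each other, or how long they stay silent.

Our first contribution is a decision procedure for \emph{channel-local policies} (Theorem~\ref{thm:main}). These generalize $\OD$ to two programs, LTL fairness conditions, several outputs, and an arbitrary temporal relation between the two streams on each input channel. We also bound the length of a shortest counterexample, which makes bounded search complete for these cyclic models.

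The procedure never runs two executions side by side. We build a deterministic multitape machine that simulates \emph{one} execution. It takes finitely many scheduling decisions from an extra tape, and then completes the execution by a fixed rule. The policy holds exactly when the verdict of the machine does not depend on the extra tape. This is an equivalence problem, and it is decidable by a theorem of Harju and Karhum\"aki~\cite{hk91}. The work lies in removing nondeterminism and infinite inputs, since either one makes multitape equivalence undecidable in general~\cite{w13,ls19}.

Our second contribution is a complexity analysis (Table~\ref{tab:results}). For symbolic models the problem is PSPACE-complete, even when the formula and the number of channels are part of the input. It is thus in the same class as checking an invariant of a single execution.

Our third contribution is to show that the hypotheses are needed (Theorem~\ref{thm:undec}). For instance, the \emph{weaker} policy that compares outputs only up to prefixes is undecidable on receptive programs.

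\begin{table}[t]
\centering
\begin{tabular}{|l|l|l|}
\hline
\multicolumn{3}{|c|}{\bf Channel-local policies, receptive structures}\\ \hline
Shortest counterexample, fixed formula & polynomial & Thm.~\ref{thm:main}\\
Explicit models, fixed formula & in P & Thm.~\ref{thm:p}\\
Symbolic models, any formula & PSPACE-complete & Thm.~\ref{thm:pspace}\\ \hline
\multicolumn{3}{|c|}{\bf Variations}\\ \hline
Every input merely has some execution & undecidable & Thm.~\ref{thm:undec}\\
Prefix or disjunctive conclusion & undecidable & Thm.~\ref{thm:undec}\\
Premise on an output, or across channels & undecidable & Thm.~\ref{thm:undec}\\
Prefix $\forall\exists$ & undecidable & Thm.~\ref{thm:undec}\\ \hline
\end{tabular}
\medskip
\caption{Model checking non-terminating programs with several input channels.}
\label{tab:results}
\end{table}

\subsubsection{Related Work.}
Hyperproperties~\cite{cs10} can be specified synchronously in HyperLTL~\cite{c14}. Model checking its asynchronous variant \AHLTL{} is undecidable~\cite{bcbfs21}, and is in fact equivalent to truth in second-order arithmetic~\cite{rz26}. The decidable fragments in~\cite{bcbfs21} have one trajectory. Beutner and Finkbeiner~\cite{bf25} verify $\forall^*\exists^*$ formulas on reactive systems by a game over finite windows of states. The game is sound, and it is complete for certain fragments, including those of~\cite{bcbfs21} and terminating systems. The decidable fragments of other asynchronous logics bound the drift between traces, bound the number of switches between traces, or fix the stuttering of each trace~\cite{gmo21,bps21,gmo24,bbst24}. To our knowledge, none of these results decides $\OD$ on receptive cyclic structures for $k\ge2$. For $k=1$ the question is essentially whether a transducer is functional, which is classical~\cite{g86}.

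Observational determinism for concurrent programs was formulated by Zdancewic and Myers~\cite{zm03}. We model inputs as streams, as in~\cite{k74,ch08}. Our policies are progress-sensitive in the sense discussed in~\cite{rs14}. Receptiveness is machine closure~\cite{al91} imposed for each input, and we borrow the name from Dill~\cite{d89}.

Equivalence of deterministic multitape automata on finite words is decidable~\cite{hk91}. For a fixed number of tapes it can be decided in randomized~\cite{w13} and even deterministic~\cite{acm24} polynomial time. Laird~\cite{l05} used it to decide observational equivalence in a higher-order language. On infinite words with B\"uchi acceptance the problem is undecidable~\cite{ls19}. Representing infinite words by finite encodings of ultimately periodic ones is a known technique~\cite{cnp93}. Our space bound combines the basis isolation of Agrawal et al.~\cite{agks15} with a tape-by-tape substitution in the spirit of Arvind et al.~\cite{acdm21}.

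\paragraph{Organization.}
Section~\ref{sec:policies} defines the fragment, Section~\ref{sec:mc} gives the algorithm, and Section~\ref{sec:complexity} treats complexity and undecidability. Section~\ref{sec:cases} presents applications and Section~\ref{sec:concl} concludes. The appendix contains the proofs not given in the text.

\section{Channel-Local Policies in Asynchronous HyperLTL}\label{sec:policies}

\subsubsection{Preliminaries.}
We write $u\preceq v$ if the finite or infinite word $u$ is a prefix of $v$, possibly equal to $v$. A \emph{Kripke structure} $\K=\langle S,s_{\mathit{init}},\delta,L\rangle$ has a finite set of states, an initial state, a total transition relation, and a labeling by sets of propositions. Its \emph{paths} start in $s_{\mathit{init}}$, and are infinite unless called finite. The labels along a path form a \emph{trace}.

An \AHLTL{} formula~\cite{hbfs23} consists of trace quantifiers $\forall\pi,\exists\pi$, trajectory quantifiers $\Atau\tau,\Etau\tau$, and an LTL formula without the next operator over atoms $a_{\pi,\tau}$. A \emph{trajectory} is an infinite sequence of sets of trace variables in which every variable occurs infinitely often. At time $i$, the atom $a_{\pi,\tau}$ is evaluated on the trace $\pi$ at position $|\{j<i\mid\pi\in\tau(j)\}|$. Different trace variables may range over different structures.

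\subsubsection{Channels.}
A \emph{channel} $c$ consists of a proposition $\tick_c$ and a set $V_c$ of propositions that encode a value in $\Sigma_c=2^{V_c}$. All of them are false initially, and those in $V_c$ change only on transitions that flip $\tick_c$. Such a transition \emph{carries} the new value on $c$. The \emph{stream} $c(\rho)$ of a finite or infinite path $\rho$ is the finite or infinite sequence of values that it carries on $c$. The formula $c_{\pi,\tau}=c_{\pi',\tau}$ says that all propositions of $c$ agree.

Fix public input channels $1,\dots,k$, with $k\ge1$, and public output channels $o_1,\dots,o_m$. Secret inputs and scheduling decisions are both modeled by nondeterminism. An \emph{input} is a tuple $x=(x_1,\dots,x_k)$ with $x_c\in\Sigma_c^\omega$. A finite or infinite path $\rho$ \emph{runs on} $x$ if $c(\rho)\preceq x_c$ for all $c\le k$. A path thus need not consume its whole input. We call it \emph{draining} if all of its input streams are infinite.

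\subsubsection{Policies.}
Let $\pi$ range over a structure $\K^1$ and $\pi'$ over a structure $\K^2$, possibly the same one. Let $\xi,\xi'$ range over the \emph{environment}, the structure in which every transition carries an arbitrary value on every input channel. Its traces correspond to the inputs. A \emph{channel-local policy} is a formula
\begin{multline*}
\varphi=\forall\pi.\forall\pi'.\forall\xi.\forall\xi'.\ \Atau\bar\tau.\ \Etau\tau'_1\ldots\Etau\tau'_m.\\
\Big(\theta^1(\pi)\wedge\theta^2(\pi')\wedge\bigwedge_{c=1}^k\big(\psi_c(\xi,\xi')\wedge\pre_c(\pi,\xi)\wedge\pre_c(\pi',\xi')\big)\Big)\\
\rightarrow\bigwedge_{j=1}^m\Box\big((o_j)_{\pi,\tau_j'}=(o_j)_{\pi',\tau_j'}\big).
\end{multline*}
Each conjunct of the premise uses its own trajectory from $\bar\tau$. The conjuncts are as follows.
\begin{itemize}
\item $\theta^i$ is any formula about one trace. Paths of $\K^i$ that satisfy it are \emph{fair}.
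\item $\psi_c$ is any formula over the propositions of channel $c$ on $\xi$ and $\xi'$. Let $R_c\subseteq\Sigma_c^\omega\times\Sigma_c^\omega$ contain the pairs of streams that satisfy it for some trajectory. Inputs $x^1,x^2$ are \emph{related} if $(x_c^1,x_c^2)\in R_c$ for every $c$.
\item $\pre_c(\pi,\xi)$ says that $c(\pi)\preceq c(\xi)$. With $e$ standing for $c_{\pi,\tau}=c_{\xi,\tau}$ and $t$ for $(\tick_c)_{\pi,\tau}$, it is $\Box e\vee\big(e\mathbin{\mathcal U}(e\wedge(\Box t\vee\Box\neg t))\big)$.
\end{itemize}

\begin{proposition}\label{prop:meaning}
The policy $\varphi$ holds iff for all related inputs $x^1,x^2$ and all fair paths $\pi^i$ of $\K^i$ that run on $x^i$, we have $o_j(\pi^1)=o_j(\pi^2)$ for every $j$. If all fair paths are draining, one may replace $\xi,\xi'$ by $\pi,\pi'$ and omit the formulas $\pre_c$.

Each $R_c$ is recognized by a B\"uchi automaton of size $2^{O(|\psi_c|+|V_c|)}$ with transition labels in $(\Sigma_c\cup\{\eps\})^2$, all of whose accepting runs spell two infinite words.
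\end{proposition}

On draining structures, $\OD$ is therefore the channel-local policy in which every $R_c$ is equality and $\theta^1=\theta^2=\mathit{true}$.

\begin{definition}\label{def:rec}
An instance $(\K^1,\K^2,\varphi)$ is \emph{receptive} if the following holds for all related inputs $x^1,x^2$ and for $i=1,2$. Every finite path of $\K^i$ that runs on $x^i$ extends to a fair path that runs on $x^i$.
\end{definition}

The extension may depend on the entire input, so no scheduling strategy is assumed.

Throughout, $n\ge2$ is an upper bound on the number of states of $\K^1$ and $\K^2$, on the sizes of the channel alphabets, and on the sizes of the B\"uchi automata for $\theta^1$, $\theta^2$ and the $R_c$. For a fixed formula, $n$ is linear in the number of states.

\section{Model Checking for Non-terminating Programs}\label{sec:mc}

The output channels can be checked one at a time, so we fix one of them, $o$. We first merge the two programs and the premise into a single graph. We then reduce the resulting question to equivalence of automata on finite words.

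\subsection{From Policies to a Single Graph}\label{sec:graph}

Let $\Omega_c$ be the set of transitions of the automaton for $R_c$, and let $Z_c\subseteq\Omega_c^\omega$ be its set of accepting runs. The set $Z_c$ is recognized by a complete \emph{deterministic} B\"uchi automaton $D_c$, which follows the given transitions and enters a sink if they do not match up. Put $Z=Z_1\times\dots\times Z_k$. Let $\mu^i$ be the morphism that maps a transition to the $i$-th component of its label. The related pairs of inputs are exactly the pairs $(\mu^1(z),\mu^2(z))$ with $z\in Z$. We regard $z_c$ as the content of \emph{tape} $c$.

Let $B^i$ be a B\"uchi automaton for $\theta^i$~\cite{vw94}, made complete by adding a rejecting sink. The graph $H$ has a root and nodes $(i,s,b,\beta_1,\dots,\beta_k,f)$. Here $i\in\{1,2\}$ is the \emph{side}, $s$ is a state of $\K^i$, $b$ is a state of $B^i$, $\beta_c\in\Sigma_c\cup\{\eps\}$ is a one-place buffer, and $f$ is a bit. There are three kinds of edges.
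\begin{itemize}
\item For each side, an edge leads from the root to the node with the initial states, empty buffers and $f=0$.
\item If $\beta_c=\eps$, then for every $a\in\Omega_c$ a \emph{fetch} edge \emph{reads} $a$ from tape $c$. It sets $\beta_c=\mu^i(a)$ and $f=0$.
\item A \emph{step} edge follows a transition $(s,s')$ of $\K^i$ and a transition of $B^i$ on $L(s)$. It exists if every value that $(s,s')$ carries on an input channel $c$ equals $\beta_c$. It empties those buffers, sets $f=1$, and \emph{writes} the value carried on $o$, if there is one.
\end{itemize}
A node is \emph{accepting} if $f=1$ and $b$ is accepting. The graph has size $n^{O(k)}$.

Paths of $H$ start at the root. For a sequence $\rho$ of edges, $\inp_c(\rho)$ is the word read from tape $c$, and the \emph{output} $\out(\rho)$ is the word written. A path \emph{runs on} $z$ if $\inp_c(\rho)\preceq z_c$ for all $c$. It is \emph{accepting} if it visits accepting nodes infinitely often. We call $H$ \emph{determinate} if, for every $z\in Z$, all accepting paths on $z$ have the same output.

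\begin{lemma}\label{lem:graph}
Let $z\in Z$.
\begin{enumerate}
\item[(a)] The outputs of the accepting paths on $z$ on side $i$ are exactly the streams $o(\pi)$ of the fair paths $\pi$ of $\K^i$ on $\mu^i(z)$.
\item[(b)] If the instance is receptive, each side has an accepting path on $z$. Moreover, every finite path on $z$ has an infinite extension on $z$ whose output is the output of some accepting path on $z$.
\end{enumerate}
Hence a receptive instance satisfies the policy for $o$ iff $H$ is determinate.
\end{lemma}

\subsection{From Infinite Streams to Multitape Equivalence}\label{sec:machine}

\paragraph{Tails.}
A violation may consist in one execution staying silent forever while the other prints. It then has no finite witness. We show that the infinite part of a witness can be drawn from a small family that is fixed in advance.

A \emph{type} is a triple $\iota=(p,\bar q,I)$. Here $p$ is an accepting node of $H$, $\bar q=(q_1,\dots,q_k)$ lists one state of each $D_c$, and $I\subseteq\{1,\dots,k,o\}$. A nonempty word is a \emph{$c$-loop} if it leads $D_c$ from $q_c$ back to $q_c$ and visits an accepting state. A nonempty closed walk $\gamma$ at $p$ \emph{fits} if
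\begin{itemize}
\item it reads from exactly the tapes $c\in I$, and it writes iff $o\in I$; and
\item $\inp_c(\gamma)$ is a $c$-loop for every tape $c\in I$.
\end{itemize}
The type is \emph{feasible} if some walk fits and every tape $c\notin I$ has a $c$-loop.

For a feasible type, let $\gamma$ be the lexicographically first shortest fitting walk. Put $v_c=\inp_c(\gamma)$ for $c\in I$. For $c\notin I$, let $v_c$ be the lexicographically first shortest $c$-loop. Fitting walks are found by a search in the product of $H$, the $D_c$ and $2k+2$ flags. So the lengths of $\gamma$ and the $v_c$ are at most $n^{O(k)}$, as is the number of types.

A tuple $\bar u=(u_1,\dots,u_k)$ of finite words is \emph{admissible} if each $u_c$ leads $D_c$ from its initial state to $q_c$. In that case
\[
z(\bar u)=(u_1v_1^\omega,\dots,u_kv_k^\omega)\in Z .
\]

\begin{lemma}\label{lem:tail}
If $H$ is not determinate, there are a feasible type, an admissible tuple $\bar u$, a finite word $w$, and finite paths $\rho,\rho'$ on $z(\bar u)$ such that
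\begin{enumerate}
\item[(a)] $w\preceq\out(\rho)$;
\item[(b)] $\rho'$ ends in $p$, and $\inp_c(\rho')=u_c$ for every tape $c\in I$;
\item[(c)] $w\not\preceq\out(\rho'\gamma^\omega)$.
\end{enumerate}
\end{lemma}

\paragraph{Multitape machines.}
A \emph{machine} has a finite control and $t$ one-way tapes, each holding a finite word followed by the marker $\$$. From its state and the $t$ scanned symbols it deterministically chooses to accept, to reject, or to change its state and advance some of the heads that do not scan $\$$. An infinite computation does not accept. Two machines are \emph{equivalent} if they accept the same tuples. A machine with state set $Q$ and alphabets $A_1,\dots,A_t$ has \emph{size} $(|Q|+1)\prod_i(|A_i|+2)$.

In the literature, a \emph{deterministic multitape automaton} reads one letter per transition, from a tape determined by the state, and must consume its whole input. Every machine converts to such an automaton, with at most as many states as the size of the machine (see the appendix). We use the following theorem.

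\begin{fact}[Harju and Karhum\"aki~\cite{hk91}; see also~\cite{w13}]\label{fact:hk}
Two inequivalent deterministic multitape automata with $N$ states in total differ on a tuple of total length less than $N$.
\end{fact}

\paragraph{The guided machine.}
For a feasible type $\iota$ we define a machine $\M_\iota$ with $k+2$ tapes. They hold words $u_1,\dots,u_k$, a \emph{guide} $g$ whose letters are edges of $H$, and a word $w\in\Sigma_o^*$. The machine builds a path on $(u_cv_c^\omega)_c$ and tests whether the output of this path begins with $w$.

The control stores the current node of $H$, the state of each $D_c$ on the part of $u_c$ read so far, and a counter $j_c$ modulo $|v_c|$ for each $c$, initially $0$. The \emph{next letter} of tape $c$ is the scanned symbol, or the letter $v_c(j_c)$ if that symbol is $\$$. An edge is \emph{enabled} if it leaves the current node and either reads nothing or reads the next letter of a tape.

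When the machine takes a reading edge, it advances the corresponding head, or the counter if the head scans $\$$. When it takes a writing edge, it compares the written value with the scanned letter of $w$. It rejects if they differ, and otherwise advances on $w$. As soon as $w$ is exhausted, it reads the rest of each $u_c$ and accepts iff $\bar u$ is admissible. Until then it selects edges as follows.
\begin{enumerate}
\item \emph{Guided phase.} Go through $g$, taking each edge that is enabled and skipping the others.
\item \emph{Loop phase.} Suppose that at the end of $g$ the current node is $p$, and that for every tape $c\in I$ the head scans $\$$ and $j_c=0$. Then follow $\gamma$ forever. Its edges are enabled because $\inp_c(\gamma)=v_c$ for these tapes and it reads no others.
\item \emph{Greedy phase.} Otherwise, call an edge \emph{useful} if it writes, or if it reads from a tape whose head does not scan $\$$. Other edges change only the node and the counters. Find the lexicographically first shortest sequence of successively enabled edges that ends with its first useful edge. Take the first edge of this sequence and repeat. If there is no such sequence, reject.
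\end{enumerate}
The greedy choice depends only on the node, the counters and the scanned symbols, so it is part of the transition function. The size of $\M_\iota$ is $n^{O(k^2)}$, the largest factor being $\prod_c|v_c|$. Let $\M^0_\iota$ be the machine on the same tapes that treats every guide as empty.

The greedy phase ignores fairness. It need not be fair: by receptiveness, no finite sequence of choices can lose an output that all fair executions produce.

\begin{lemma}\label{lem:machine}
Let the instance be receptive, let $\bar u$ be admissible, and let $g$ and $w$ be arbitrary.
\begin{enumerate}
\item[(a)] If $\M_\iota$ accepts $(\bar u,g,w)$, then the output of \emph{some} accepting path on $z(\bar u)$ begins with $w$.
\item[(b)] If the output of \emph{every} accepting path on $z(\bar u)$ begins with $w$, then $\M_\iota$ accepts $(\bar u,g,w)$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:equiv}
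For a receptive instance, $H$ is determinate iff $\M_\iota$ and $\M^0_\iota$ are equivalent for every feasible type $\iota$.
\end{lemma}

\begin{theorem}\label{thm:main}
Model checking channel-local policies is decidable on receptive instances. If the policy fails, it fails on ultimately periodic inputs and lasso-shaped paths whose stems and loops all have length at most $n^{O(k^2)}$.
\end{theorem}

The ``if'' direction of Lemma~\ref{lem:equiv} does not use receptiveness. If all equivalence tests succeed, the policy therefore holds on any pair of structures. Receptiveness is needed only to turn a failed test into a counterexample.

\section{Complexity of Model Checking for Receptive Structures}\label{sec:complexity}

\subsubsection{Problem Formulation.}
We consider two representations of a model. An \emph{explicit} structure lists its states and transitions. In a \emph{symbolic} structure, as used in bounded model checking, states are valuations of Boolean variables, propositions are among these variables, and the transition relation is a Boolean formula. In both cases the instance is promised to be receptive.

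\subsubsection{The Complexity of Channel-Local Policies.}
For explicit structures we use the following result.

\begin{fact}[Arvind, Chatterjee and Mukhopadhyay~\cite{acm24}]\label{fact:acm}
For each fixed $t$, equivalence of $\mathbb Q$-weighted $t$-tape automata, and hence of deterministic $t$-tape automata, is decidable in deterministic polynomial time.
\end{fact}

\begin{theorem}\label{thm:p}
For every fixed channel-local policy, model checking explicit receptive instances is in \textup{P}.
\end{theorem}

For symbolic structures, Fact~\ref{fact:hk} gives only an exponential bound on the length of a witness. A witness also cannot be guessed letter by letter, because the two machines may read it in different orders. We instead compare fingerprints of the two accepted sets. Each fingerprint has a short description and can be computed for each machine separately.

\begin{theorem}\label{thm:pspace}
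Model checking channel-local policies on symbolic receptive instances is \textup{PSPACE}-complete. The upper bound holds when the formula, and with it the number of channels, is part of the input. The lower bound holds for a fixed formula.
\end{theorem}

\subsubsection{The Limits of Decidability.}
The next theorem relaxes one feature of the setting at a time.

\begin{theorem}\label{thm:undec}
Each of the following variations on model checking $\OD$ is undecidable, for a fixed formula and structures whose paths are all draining and fair.
\begin{enumerate}
\item Receptiveness is weakened to the condition that some path runs on every input.
\item The conclusion only requires one output stream to be a prefix of the other.
\item The conclusion is a disjunction of equalities on two output channels.
\item The premise also contains an equality on a second output channel.
\item The premise also contains equalities between different input channels.
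\item The formula says that for every path of $\K^1$ there is a path of $\K^2$ with the same input and output streams.
\end{enumerate}
In items 2--6, every finite path extends on every input on which it runs. Item~5 holds for $k=4$, and the others for $k=2$.
\end{theorem}

\section{Case Studies}\label{sec:cases}

We describe some verification problems that the results decide. We have not implemented the algorithm.

\subsubsection{Concurrent Programs.}
Receptiveness usually follows from the semantics of the programming language.

\begin{proposition}\label{prop:threads}
Suppose that each transition executes one of finitely many actions, and that the state alone determines which actions are enabled. Suppose that an enabled action either reads no public input, or reads one channel and has a transition for each value. If $\theta$ is a conjunction of weak and strong fairness conditions on actions, then every finite path on an input $x$ extends to a fair path on $x$.
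\end{proposition}

This covers finite-state threads with shared memory, locks and internal channels, including the program in Fig.~\ref{fig:prog}. Such programs may deadlock or terminate, which we model by an idle action. A poll that fails because no data has arrived yet is one more action, and strong fairness says that repeated polls eventually succeed. To allow a channel that runs dry, add a value $\bot$ that blocks the reading thread, and let $\psi_c$ say that $\bot$ is followed only by $\bot$. Other choices of $\psi_c$ express that two streams agree except on secret fields, or that they differ in at most one message.

\subsubsection{Compiler Optimization.}
Let $\K^1$ be a source program and $\K^2$ its optimized version. With each $R_c$ being equality, the policy says that the two programs produce the same outputs from the same inputs under all fair schedules. The formula used for this purpose in~\cite{hbfs23} has one input alignment and is checked on terminating programs. Theorem~\ref{thm:main} allows infinite loops, and it allows optimizations that move an unbounded number of reads on one channel past reads on another.

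\subsubsection{Reproducibility.}
The introduction of~\cite{hbfs23} asks that every observation be reproducible under another value of a secret. With several alignments, inclusion of observations is undecidable by Theorem~\ref{thm:undec}(6). For a secret bit, however, the requirement is an \emph{equality} between the observations of two structures. This is decidable when all choices are visible.

Regard all public channels, including outputs, as channels $1,\dots,k$. Call a structure \emph{stream-deterministic} if all its paths are draining and each state is of one of two kinds. Either it has a single transition, which carries nothing on these channels, or its transitions carry pairwise distinct values on one of these channels and nothing on the others.

\begin{corollary}
For two stream-deterministic structures, it is decidable whether every path of each is matched by a path of the other with the same $k$ streams.
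\end{corollary}
\begin{proof}
At each state of the second kind, send the missing values to a new part that emits one value on a fresh channel $o$ and then idles. The completed structure has exactly one path on each input $x$, so it is receptive. This path emits iff no original path has the streams $x$. Apply Theorem~\ref{thm:main} with each $R_c$ being equality.\qed
\end{proof}

The same construction decides equivalence of deterministic multitape automata on infinite words, when a tuple is accepted iff the run on it never blocks. With B\"uchi acceptance this problem is undecidable~\cite{ls19}.

\section{Conclusion and Future Work}\label{sec:concl}

Observational determinism over several asynchronous channels is decidable for non-terminating receptive programs, and for symbolic models it is PSPACE-complete. The key step is to compare executions through an equivalence test, which avoids storing the drift between them.

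The bound $n^{O(k^2)}$ is too large to serve directly as an unrolling depth, and we have not tried to optimize it. We do not know whether the explicit problem stays polynomial when $k$ is part of the input, even for equality premises and no fairness. The corresponding question for multitape automata was raised by Worrell~\cite{w13}. A practical next step would be to evaluate the fingerprints of Theorem~\ref{thm:pspace} symbolically.

\appendix
\section{Detailed Proofs}

\subsection*{Proof of Proposition~\ref{prop:meaning}}

Every conjunct has its own trajectory. So $\varphi$ says that if each conjunct of the premise holds for some trajectory, then each conjunct of the conclusion holds for some trajectory. The truth of $\theta^i$ does not depend on the trajectory, because it mentions one trace and has no next operator.

Suppose that $\Box(c_{\pi,\tau}=c_{\pi',\tau})$ holds. Then the two traces flip $\tick_c$ at the same times and with the same values. Both advance infinitely often, so $c(\pi)=c(\pi')$. Conversely, if the streams are equal, we schedule corresponding transitions that carry a value simultaneously, and the other transitions in between.

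The same argument applies to $\pre_c(\pi,\xi)$. Its first disjunct can be satisfied iff the streams are equal. Its second disjunct can be satisfied iff they agree up to a time after which $\pi$ carries nothing on $c$, that is, iff $c(\pi)$ is a finite prefix of $c(\xi)$. This proves the first claim.

Inserting or deleting transitions that carry nothing on $c$, with the matching change to the trajectory, alters the word seen by $\psi_c$ only by repetitions of letters. Hence the truth of $\Etau\tau.\psi_c$ depends only on the two streams. A draining path runs on exactly one input, and the second claim follows.

The automaton for $R_c$ stores the current propositions of $c$ on both traces and a state of a B\"uchi automaton for $\psi_c$. In each transition it guesses which traces advance and which values they deliver. These values form the label, with $\eps$ for a trace that waits. It accepts if the automaton for $\psi_c$ accepts and both traces advance infinitely often. A counter turns these three conditions into one B\"uchi condition.\qed

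\subsection*{Proof of Lemma~\ref{lem:graph}}

The step edges of a path $\rho$ on side $i$ project to a path $\pi$ of $\K^i$ and a run of $B^i$ on it, with $\out(\rho)=o(\pi)$. If $\rho$ is finite and ends with buffers $\beta_c$, induction gives
\begin{equation}\label{eq:inv}
\mu^i(\inp_c(\rho))=c(\pi)\,\beta_c\qquad\text{for all }c .
\end{equation}
So if $\rho$ runs on $z$, then $\pi$ runs on $\mu^i(z)$.

Conversely, let $\rho$ be finite and run on $z$. Any continuation of $\pi$ on $\mu^i(z)$, together with any continuation of the run of $B^i$, lifts to a continuation of $\rho$ on $z$. Indeed, before a transition that carries a value on $c$, we fetch letters of $z_c$ until $\beta_c$ is nonempty. This ends because $\mu^i(z_c)$ is infinite. By~\eqref{eq:inv}, the buffer then holds the required value.

A path of $H$ is accepting iff it has infinitely many step edges and its run of $B^i$ is accepting. This proves (a).

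For (b), apply Definition~\ref{def:rec} to the path consisting of the initial state. By (a), each side has an accepting path on $z$. Now let $\rho$ be a finite path on $z$. We may assume that it has left the root. Extend its projection to a fair path $\pi$ on $\mu^i(z)$. Since $B^i$ is complete, $\rho$ has an infinite extension on $z$ that projects to $\pi$. Its output $o(\pi)$ is the output of an accepting path by (a).

By (a) and Proposition~\ref{prop:meaning}, the policy says that accepting paths on the same $z$ and on opposite sides have equal outputs. This follows from determinacy. It also implies determinacy, because two paths on the same side can both be compared with an accepting path on the other side.\qed

\subsection*{Proof of Lemma~\ref{lem:tail}}

Let $\sigma,\sigma'$ be accepting paths on $z\in Z$ with different outputs. After exchanging them if necessary, some finite $w$ satisfies $w\preceq\out(\sigma)$ and $w\not\preceq\out(\sigma')$. Let $\rho$ be a finite prefix of $\sigma$ with $w\preceq\out(\rho)$. Let $I$ contain the tapes that $\sigma'$ reads infinitely often, together with $o$ if $\sigma'$ writes infinitely often.

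For each finite prefix of $\sigma'$, consider its last node and, for the tapes $c\in I$, the state of $D_c$ on the word read from $c$. Some combination $(p,(q_c)_{c\in I})$ with $p$ accepting occurs infinitely often. Choose a prefix $\rho'$ with this combination that is so long that
\begin{itemize}
\item after $\rho'$, the path $\sigma'$ reads no tape outside $I$, and writes nothing if $o\notin I$;
\item $\inp_c(\rho)\preceq\inp_c(\rho')$ for every tape $c\in I$;
\item $|\out(\rho')|\ge|w|$ if $o\in I$.
\end{itemize}
For a tape $c\in I$ we have $\inp_c(\sigma')=z_c\in Z_c$, so $D_c$ visits accepting states infinitely often along $\sigma'$. The segment of $\sigma'$ from the end of $\rho'$ to a sufficiently late occurrence of the same combination is therefore a fitting walk. For these tapes put $u_c=\inp_c(\rho')$.

For a tape $c\notin I$, choose an accepting state $q_c$ that $D_c$ visits infinitely often on $z_c$. Then a $c$-loop exists. Let $u_c$ be a prefix of $z_c$ that leads to $q_c$ and extends both $\inp_c(\rho)$ and $\inp_c(\rho')$.

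The type $(p,\bar q,I)$ is feasible and $\bar u$ is admissible. Both $\rho$ and $\rho'$ read only prefixes of the $u_c$, so they run on $z(\bar u)$. Items (a) and (b) hold by construction.

It remains to check (c) for the walk $\gamma$ fixed for this type. If $o\notin I$, then $\gamma$ writes nothing, and $\out(\rho'\gamma^\omega)=\out(\rho')=\out(\sigma')$. If $o\in I$, then $\out(\rho'\gamma^\omega)$ and $\out(\sigma')$ have the same first $|w|$ letters. In both cases $w\not\preceq\out(\rho'\gamma^\omega)$.\qed

\subsection*{Proof of Lemma~\ref{lem:machine}}

Put $z=z(\bar u)$. At every moment, the edges taken so far form a finite path $\rho$ on $z$.

(a) If the machine accepts, then $w\preceq\out(\rho)$. Apply Lemma~\ref{lem:graph}(b).

(b) By Lemma~\ref{lem:graph}(b) and the assumption, every finite path on $z$ has an extension on $z$ whose output begins with $w$. Hence no comparison with $w$ fails. It remains to show that $w$ is eventually exhausted. The guided phase is finite. In the loop phase the machine follows $\rho\gamma^\omega$. This is an accepting path on $z$, so its output begins with $w$.

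Consider the greedy phase at a moment when $w$ is not exhausted. Then $|\out(\rho)|<|w|$, so some extension of $\rho$ on $z$ contains a further writing edge. The part of this extension up to its first useful edge is a sequence of the kind that the machine searches for. So the machine does not reject.

Each edge taken that is not useful leaves the scanned symbols unchanged, and shortens the shortest such sequence by one. A useful edge is thus taken after finitely many steps. Every useful edge advances a head on one of the finite words $u_1,\dots,u_k,w$. Hence $w$ is eventually exhausted, and the machine accepts because $\bar u$ is admissible.\qed

\subsection*{Proof of Lemma~\ref{lem:equiv}}

Suppose that $\M_\iota$ and $\M_\iota^0$ differ on $(\bar u,g,w)$. Then $\bar u$ is admissible, and $\M_\iota$ accepts exactly one of $(\bar u,g,w)$ and $(\bar u,\eps,w)$. By Lemma~\ref{lem:machine}(a), some accepting path on $z(\bar u)$ has an output that begins with $w$. By Lemma~\ref{lem:machine}(b), some other accepting path on $z(\bar u)$ does not. So $H$ is not determinate.

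Conversely, suppose that $H$ is not determinate, and take $\iota,\bar u,w,\rho,\rho'$ from Lemma~\ref{lem:tail}. With the guide $\rho$, the machine $\M_\iota$ follows $\rho$ and accepts by item~(a). With the guide $\rho'$, it follows $\rho'$. Unless it rejects on the way, it enters the loop phase by item~(b). By item~(c) it never exhausts $w$, so it does not accept. Since $\M^0_\iota$ gives the same verdict for both guides, the two machines differ.\qed

\subsection*{Proof of Theorem~\ref{thm:main}}

\paragraph{From machines to automata.}
Let a machine have state set $Q$. The states of the automaton are pairs of an element of $Q\cup\{\mathit{done}\}$ and a tuple with one entry per tape. An entry is a letter, $\$$, or a blank. Initially all entries are blank.

Each transition reads one symbol from the first tape whose entry is blank, and stores it. If no blank remains, the same transition also simulates the machine until one of the following happens.
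\begin{itemize}
\item The machine advances some heads. Their entries become blank.
\item The machine accepts. The automaton moves to $\mathit{done}$.
\item The machine rejects, or loops without moving a head. The transition is omitted.
\end{itemize}
In $\mathit{done}$, every entry other than $\$$ is immediately made blank. The only final state is $(\mathit{done},\$,\dots,\$)$. This automaton is deterministic. It accepts exactly the tuples accepted by the machine, with their end markers, and its number of states is at most the size of the machine.

\paragraph{Decidability.}
By Lemmas~\ref{lem:graph} and~\ref{lem:equiv}, the policy holds iff finitely many computable pairs of machines are equivalent. Fact~\ref{fact:hk} decides each pair.

\paragraph{Short counterexamples.}
Let $N=n^{O(k^2)}$ bound the sum of the sizes of the two machines. If the policy fails, some pair differs on a tuple $(\bar u,g,w)$ of total length less than $N$. Put $z=z(\bar u)$, and call an accepting path on $z$ \emph{positive} if its output begins with $w$, and \emph{negative} otherwise.

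The proof of Lemma~\ref{lem:equiv} shows that both kinds exist. Both sides have accepting paths by Lemma~\ref{lem:graph}(b). Hence there are a positive and a negative path on opposite sides.

Consider the finite graph whose nodes record a node of $H$, the position in each $u_c$, the counters $j_c$, and a status. The status is the number of letters of $w$ matched so far, or ``mismatch''. The statuses $|w|$ and ``mismatch'' are absorbing. Paths of this graph correspond to paths of $H$ on $z$, and an accepting path is positive iff it reaches the status $|w|$.

Each of our two paths can therefore be replaced by an accepting lasso in this graph, of the same kind and on the same side, whose stem is a simple path and whose loop is a simple cycle. Along any path, the positions in the $u_c$ and the status change at most $N$ times in total. Between two changes, at most $N$ distinct nodes occur. So stems and loops have length $O(N^2)$. Their projections to $\K^1$ and $\K^2$, with the inputs $\mu^1(z)$ and $\mu^2(z)$, form the required counterexample.\qed

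\subsection*{Proof of Theorem~\ref{thm:p}}

For a fixed formula, $k$ is constant and $n$ is linear in the number of states. There are polynomially many types. The graph $H$, the walks $\gamma$, the words $v_c$, the machines and their automata all have polynomial size, and are computed by graph searches. The automata have $k+2$ tapes, so Fact~\ref{fact:acm} applies.\qed

\subsection*{Proof of Theorem~\ref{thm:pspace}}

The first lemma is the basis isolation argument of~\cite{agks15}. We prove it in the form that we need, because the space bound depends on the explicit shape of the weights.

\begin{lemma}\label{lem:iso}
Let $2\le A\le W$, $1\le\ell\le W$ and $\ell\le2^h$. For $j<\ell$ and $a\in\{0,\dots,A-1\}$, let $M_j(a)$ be a $W\times W$ matrix over a field. Let $\alpha$ be a row vector and $\beta$ a column vector, and suppose that
\[
F(y)=\alpha\,M_0(y_0)\cdots M_{\ell-1}(y_{\ell-1})\,\beta
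\]
is nonzero for some word $y$. Then there are primes $p_0,\dots,p_h\le4W^{22}$ such that the vector $(\omega_0(y),\dots,\omega_h(y))$, where
\[
\omega_r(y)=\sum_j\big((y_jA^j)\bmod p_r\big),
\]
attains its lexicographic minimum over $\{y\mid F(y)\ne0\}$ at a single word.
\end{lemma}

\begin{proof}
The \emph{blocks} of level $r$ are the nonempty sets $[i2^r,(i+1)2^r)\cap[0,\ell)$. For a word $y$ on a block, let $M(y)$ be the product of its matrices. Let its \emph{$r$-weight} be $(\omega_0(y),\dots,\omega_r(y))$, with the sums restricted to the block. We compare weights lexicographically.

By induction on $r$, we choose $p_r$ and a \emph{basis} of at most $W^2$ words on each block of level $r$, with two properties:
\begin{itemize}
\item the basis words have distinct $r$-weights;
\item for every other word $y$ on the block, $M(y)$ is a linear combination of the matrices of basis words of strictly smaller $r$-weight.
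\end{itemize}

The \emph{candidates} on a block of level $0$ are all its letters. On a block of level $r>0$, they are the concatenations of one basis word from each of its at most two sub-blocks. Each block has at most $W^4$ candidates.

Distinct candidates on a block have distinct codes $\sum_jy_jA^j<2^{\ell W}$. Over all blocks of level $r$, there are at most $\ell W^8$ differences of such codes, and each has at most $\ell W$ prime divisors. So one of the first $W^{11}+1$ primes divides none of them, and we take it as $p_r$. The $s$-th prime is at most $s^2$ for $s\ge2$, so $p_r\le4W^{22}$. Since $\omega_r(y)$ is congruent to the code of $y$ modulo $p_r$, the candidates on a block have distinct $r$-weights.

Go through the candidates by increasing $r$-weight, and keep those whose matrix is not in the span of the earlier ones. At most $W^2$ are kept, and the discarded candidates have the second property.

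If $y$ is not a candidate, at least one of its parts is outside the basis of its sub-block. Expand such parts by the induction hypothesis. This writes $M(y)$ as a combination of matrices of candidates of strictly smaller $(r-1)$-weight, and hence of strictly smaller $r$-weight. Replacing discarded candidates by smaller kept ones completes the induction.

At level $h$ there is one block. Let $y$ have minimal $h$-weight among the words with $F(y)\neq0$. If $y$ were outside the basis, $F(y)$ would be a linear combination of values $F(y')$ of smaller weight, all of which are zero. So every minimizer is in the basis, and there is only one.\qed
\end{proof}

Call a graph or automaton \emph{succinct} if its states and letters are strings of polynomial length, and its transitions and distinguished states can be recognized in polynomial space.

\begin{lemma}\label{lem:succinct}
Equivalence of succinct deterministic multitape automata on tuples of nonempty words is decidable in polynomial space, with the number $t$ of tapes part of the input.
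\end{lemma}

\begin{proof}
Let $N\geq 2$ bound the total number of states, and identify the letters of each tape with numbers below some $A\ge2$. Both $\log N$ and $\log A$ are polynomial. Our automata accept only tuples of nonempty words. By Fact~\ref{fact:hk}, it suffices to enumerate lengths $\ell_1,\dots,\ell_t\ge1$ with $\ell=\sum_i\ell_i<N$, and to compare the automata on tuples $\bar y$ of these lengths. Let $\Delta(\bar y)\in\{-1,0,1\}$ be the difference of their verdicts. Put
\[
W=\max(N^{t+1},A),\qquad h=\lceil\log_2N\rceil,\qquad P=4W^{22},\qquad C=NP .
\]
Find a prime $q>C^{h+1}$ with polynomially many bits. We compute in the field $\mathbb F_q$.

\emph{The fingerprint.} For scalars $\lambda_{i,j,a}$, define
\[
\Phi(\lambda)=\sum_{\bar y}\Delta(\bar y)\prod_{i=1}^t\prod_{j<\ell_i}\lambda_{i,j,y_i(j)} .
\]
Unfold the two automata into an acyclic graph $U$. Its nodes consist of a state and, for each tape $i$, the number of letters read, which is at most $\ell_i$. There are at most $W$ nodes. Give weight $\lambda_{i,j,a}$ to each edge that reads $a$ at position $j$ of tape $i$, and give a path the product of its edge weights.

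By determinism, a tuple accepted by one of the automata corresponds to exactly one complete accepting path in its part of $U$, and this path has length $\ell$. Hence $\Phi(\lambda)$ is a signed sum of entries of the $\ell$-th power of the weighted adjacency matrix of $U$. We compute such entries by recursive halving. The recursion has depth $O(\log N)$ and stores $O(\log W+\log q)$ bits per level. So $\Phi(\lambda)$ is computable in polynomial space whenever the $\lambda_{i,j,a}$ are.

\emph{The choice of scalars.} Call the scalars of tape $i$ \emph{simple} if, for some primes $p_0,\dots,p_h\le P$ and some $\eta\in\mathbb F_q$,
\[
\lambda_{i,j,a}=\eta^{e(j,a)},\qquad\text{where}\quad e(j,a)=\sum_{r=0}^hC^{h-r}\big((aA^j)\bmod p_r\big),
\]
with $0^0=1$. Simple scalars have a description of polynomial length, from which they are computable in polynomial space. The algorithm tries all simple choices for all tapes, and reports a difference iff some $\Phi(\lambda)$ is nonzero. If $\Delta$ vanishes, then so does every $\Phi(\lambda)$.

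Suppose that $\Delta(\bar y)\ne0$. Start with the scalars that select $\bar y$, so that $\lambda_{i,j,a}$ is $1$ if $a=y_i(j)$ and $0$ otherwise. Then $\Phi=\pm1$. We make the tapes simple one at a time, keeping $\Phi$ nonzero.

Fix the current scalars on all tapes except $i$. Let $F(y)$ be the value of $\Phi$ when the scalars of tape $i$ select the word $y$. For arbitrary scalars on tape $i$, we have $\Phi=\sum_yF(y)\prod_j\lambda_{i,j,y_j}$. So $F$ is not identically zero.

The function $F$ has the form required in Lemma~\ref{lem:iso}. An entry of $M_j(a)$ sums the weights of the paths between two nodes of $U$ that read only other tapes and then read $a$ at position $j$ of tape $i$, with this last edge given weight $1$. The vector $\alpha$ has entries $1$ and $-1$ at the two initial nodes. The vector $\beta$ sums the weights of the paths to complete accepting nodes that do not read tape $i$. We pad with zeros to dimension $W$.

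Take the primes given by Lemma~\ref{lem:iso}. Each $\omega_r(y)$ is less than $C$. So the number
\[
E(y)=\sum_je(j,y_j)=\sum_rC^{h-r}\omega_r(y)
\]
is less than $C^{h+1}$, and orders words as their $h$-weights do. The polynomial $\sum_yF(y)X^{E(y)}$ is nonzero, because its lowest term comes from a single word. Its degree is less than $q$, so it is nonzero at some $\eta\in\mathbb F_q$. This value is $\Phi$ for the corresponding simple scalars on tape $i$. After $t$ such replacements, all scalars are simple and $\Phi\ne0$.\qed
\end{proof}

\paragraph{Upper bound.}
For a symbolic instance, $k$ and $\log n$ are polynomial in the input length. The tableau automata for LTL formulas are succinct~\cite{vw94}, and hence so are the $D_c$ and $H$. Types and states of $\M_\iota$ have $O(k^2\log n)$ bits.

Distances in a succinct graph are computable in polynomial space by Savitch's theorem. So is the $j$-th edge of the lexicographically first shortest path to a target set: take, $j$ times, the first edge that decreases the distance. In polynomial space we can therefore decide whether a type is feasible, compute $|\gamma|$, $|v_c|$ and any letter of $\gamma$ or $v_c$, and compute the greedy choice.

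The conversion of a machine into an automaton also needs only polynomial space, since a step counter detects loops. The resulting automata accept only tuples of nonempty words, because of the end markers. We enumerate the output channels and the feasible types, and apply Lemma~\ref{lem:succinct} to each pair of automata. Correctness follows from Lemmas~\ref{lem:graph} and~\ref{lem:equiv}.

\paragraph{Lower bound.}
Reachability in symbolic transition systems is PSPACE-hard. Given such a system, add an idle transition to every state, and allow the target states to emit a value on $o$. Add one input channel that is never read. Use the resulting structure as both $\K^1$ and $\K^2$, with $R_1$ being equality and all paths fair. The instance is receptive and has a silent path. So the policy fails iff a target state is reachable.\qed

\subsection*{Proof of Theorem~\ref{thm:undec}}

We reduce from Post's correspondence problem, using the classical encoding by two-tape automata~\cite{rs59}. Let $(f_1,g_1),\dots,(f_r,g_r)$ be pairs of nonempty binary words. Input channels have the values $0,1,\#,\bot$.

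The program $T_f$ repeatedly reads a block $0^i1$ with $1\le i\le r$ from channel~1, and then checks that the next values on channel~2 spell $f_i$. After at least one block it may read $\#$ in place of a block. It then reads one value from channel~2, and \emph{succeeds} if this value is $\#$. On any other deviation it \emph{fails}. After success or failure, it reads the two channels alternately forever. Define $T_g$ in the same way.

Each of these programs has exactly one path on each input, and this path is draining. Some input makes both programs succeed iff the instance has a solution. In each case below, the formula fails iff there is such an input. We take $\K^1=\K^2$ except in item~6.

\begin{enumerate}
\item The structure chooses between two branches. The first is $T_g$, which emits a value on success. It has a path on every input. The second is $T_f$ with all transitions into failure removed, and it emits nothing. Every state keeps a successor. Two paths on the same input have different outputs iff $T_g$ succeeds and $T_f$ does not fail. If $T_g$ succeeds, channel~1 contains $\#$, so $T_f$ either fails or succeeds. The condition thus says that both succeed.

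\item The structure chooses between $T_f$, which emits $0$ on success, and $T_g$, which emits $1$ on success. Two outputs on the same input are incomparable iff they come from different branches and both programs succeed.

\item The structure chooses between $T_f$, which emits on $o_1$ on success, and $T_g$, which emits on $o_2$ on success. Two paths on the same input differ on both $o_1$ and $o_2$ iff they come from different branches and both programs succeed.

\item The premise requires equality on $o_1$, and the conclusion requires equality on $o_2$. The structure chooses between two branches. The first is $T_f$, which emits $1$ on $o_1$ on success. The second is $T_g$, which emits $1$ on $o_1$ at the start and emits on $o_2$ on success. The two branches agree on $o_1$ iff $T_f$ succeeds, and they differ on $o_2$ iff $T_g$ succeeds.

\item The structure alternates steps of $T_f$ on channels $1,2$ with steps of $T_g$ on channels $3,4$. If both succeed, it chooses whether to emit a value. The premise additionally equates channel~1 of $\pi$ with channel~3 of $\pi'$, and channel~2 of $\pi$ with channel~4 of $\pi'$. It therefore forces both programs to receive the same input, and the output is ambiguous iff both succeed on it.

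\item The structure $\K^1$ reads the two channels alternately and emits nothing. The structure $\K^2$ chooses between $T_f$ and $T_g$, each of which emits a value on success. The path of $\K^1$ on an input has no match iff both programs succeed on that input.\qed
\end{enumerate}

\subsection*{Proof of Proposition~\ref{prop:threads}}

Extend the finite path by always executing the enabled action whose last execution is oldest. Actions that were never executed count as oldest, and ties are broken in a fixed order. When the action reads a channel, take the transition for the next value of $x$. The resulting path runs on $x$.

From some point on, only actions that are executed infinitely often are chosen, and each of them has been executed more recently than every other action. If one of the other actions were enabled after that point, the rule would choose one of them, a contradiction. So every action that is enabled infinitely often is executed infinitely often. This implies all strong and weak fairness conditions.\qed

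\end{document}
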